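\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\I}{{\rm i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CK}{\mathcal{K}}
\renewcommand{\Im}{\mathrm{Im}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\title{A telescoping identity for the speed of growth in an anisotropic KPZ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\sloppy

\begin{abstract}
Chhita and Ferrari determined the stationary speed of growth of the Borodin--Ferrari model by combining a recursion for dimer partition functions with a bulk limit theorem for lozenge tilings. We give a short proof that works directly with the correlation kernel. Each term of the series defining the speed is the difference of two consecutive Toeplitz determinants, and these tend to zero because their symbol is supported on an arc. The same telescoping identity also gives their result for the finite system.
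\end{abstract}

\section{Introduction}\label{SectIntro}

Borodin and Ferrari~\cite{BF} introduced a system of \emph{interlacing particles} that jump, block and push each other. It describes a growing interface in the \emph{anisotropic KPZ class} in $2+1$ dimensions. For the fully-packed initial condition they obtained the \emph{speed of growth} from the correlations at two different times. Toninelli~\cite{Ton} then constructed the dynamics in the whole plane and proved that the translation invariant Gibbs measures on lozenge tilings~\cite{KOS,She} are stationary. In this setting the speed is defined by an infinite series, whose $\ell$-th term is a determinant of size $\ell+1$.

This series was summed by Chhita and Ferrari~\cite{CF}; see Theorem~\ref{ThmInfinite} below. They derive a recursion for dimer partition functions on a finite graph with an auxiliary edge, and bound its remainder by a probability. They then pass to the plane using Petrov's bulk limit theorem~\cite{Pet} for the inverse Kasteleyn matrix of the hexagon. A separate, algebraic recursion gives the corresponding identity for the finite system, Theorem~\ref{ThmFinite}. The combinatorial method was later adapted to the square lattice in~\cite{CFT}. Related works are~\cite{BT}, which explains why such speeds are harmonic functions of the complex slope, and~\cite{NP}, which computes a current for the stochastic six vertex model. We are not aware of another proof of Theorem~\ref{ThmInfinite}.

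In this note both theorems are deduced from one identity. Let $K$ be the correlation kernel of the particles, suitably normalized. A few row and column additions show that the $\ell$-th term of the series equals
\[
D_\ell-D_{\ell+1},\qquad\text{where}\quad D_\ell=\det\left[K(x,n-i;x+1,n-j)\right]_{i,j=0}^{\ell-1}.
\]
The series therefore telescopes to the single entry $D_1$, provided that $D_\ell$ vanishes in the end. In the finite system this happens because of a zero column. In the plane, $D_\ell$ is a Toeplitz determinant whose symbol is supported on an arc, and a term-by-term bound shows that it tends to zero. The argument involves no dimers, no Kasteleyn theory and no approximation of the plane by finite graphs.

The idea of exploiting the linear relations satisfied by the kernel comes from~\cite[Section~3.1]{CF}. Chhita and Ferrari also suggested an algebraic proof in the plane, and identified the bound on the remainder as the obstacle~\cite[Remark~3.9]{CF}. Our contribution is the closed form $D_\ell$, which both shortens the algebra and supplies this bound. The technique used to estimate $D_\ell$ is classical: replacing monomials by small monic polynomials goes back at least to Fekete~\cite{Fek}, and precise asymptotics of Toeplitz determinants on an arc can be found in~\cite{Wid,Kra}. We prove the crude estimate that we need.

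\section{Model and results}\label{SectModel}

\subsection{The finite particle model}

At level $m\geq 1$ there are $m$ particles, with integer positions $x_1^m<\dots<x_m^m$. Consecutive levels interlace,
\begin{equation}\label{eqInterlace}
x_k^{m+1}<x_k^m\leq x_{k+1}^{m+1},
\end{equation}
and initially $x_k^m=k-m-1$. Every particle tries to move one step to the right at rate one. The attempt of $x_k^m$ fails if $x_k^{m-1}=x_k^m+1$. Otherwise the particle moves, together with the maximal string $x_k^m=x_{k+1}^{m+1}=\cdots$ standing on it. Let $\eta(x,n,t)\in\{0,1\}$ indicate the presence of a particle at position $x$ and level $n$ at time $t$. Level $0$ is empty, so we set $\eta(x,0,t)=0$.

\begin{thm}[Theorem~1.1 of~\cite{BF}]\label{ThmBF}
For distinct points $\varkappa_i=(x_i,n_i,t_i)$ with $0\leq t_1\leq\dots\leq t_m$ and $n_1\geq\dots\geq n_m\geq1$, one has $\E\left[\prod_{i=1}^m\eta(\varkappa_i)\right]=\det[\CK(\varkappa_i;\varkappa_j)]_{i,j=1}^m$, where
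\begin{multline}\label{eqKernelFinite}
\CK(x,n,t;x',n',t')=-\frac{\Id_{(n,t)\prec(n',t')}}{2\pi\I}\oint_{\Gamma_0}\D w\,e^{(t-t')/w}(1-w)^{n-n'}w^{x-x'-1}\\
+\frac{1}{(2\pi\I)^2}\oint_{\Gamma_0}\D w\oint_{\Gamma_1}\D z\,\frac{e^{t/w}(1-w)^nw^x}{e^{t'/z}(1-z)^{n'}z^{x'+1}}\,\frac{1}{w-z}.
\end{multline}
Here $\Gamma_0$ and $\Gamma_1$ are small anticlockwise circles around $0$ and $1$, and $(n,t)\prec(n',t')$ means that $n\leq n'$, $t\geq t'$ and $(n,t)\neq(n',t')$.
\end{thm}

We write $\CK_t(x,n;x',n')$ for the kernel at $t'=t$, where the indicator reduces to $\Id_{n<n'}$.

The height at $(x,n)$ is the number of particles of level $n$ strictly to the right of $x$. It increases when a particle moves from $(x,n)$ to $(x+1,n)$. Such a move is triggered by the clock at $(x,n-\ell+1)$ exactly when the sites $(x,n),\dots,(x,n-\ell+1)$ are occupied and $(x+1,n-\ell)$ is empty. Omitting the time from the notation, this event has probability
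\begin{equation}\label{eqP}
P_\ell=\E\bigg[\big(1-\eta(x+1,n-\ell)\big)\prod_{k=0}^{\ell-1}\eta(x,n-k)\bigg].
\end{equation}
The speed prescribed by the dynamics and the infinitesimal current are, respectively,
\begin{equation}\label{eqvj}
v(x,n,t)=\sum_{\ell=1}^nP_\ell,\qquad
j(x,n,t)=\lim_{\epsilon\downarrow0}\frac{\E\left[\eta(x,n,t)(1-\eta(x,n,t+\epsilon))\right]}{\epsilon}.
\end{equation}

\begin{thm}[Theorem~2.4 of~\cite{CF}]\label{ThmFinite}
For all $x\in\Z$, $n\geq1$ and $t\geq0$,
\begin{equation}
v(x,n,t)=\CK_t(x,n;x+1,n)=j(x,n,t).
\end{equation}
\end{thm}

The second equality was already known from~\cite{BF}. For completeness it is checked in Appendix~\ref{AppCurrent}.

\subsection{The model on $\Z^2$}

Now let the indices $k,m$ in~\eqref{eqInterlace} range over $\Z$. Fix positive lozenge proportions $\nu=(p_a,p_b,p_c)$ with sum one, and put $\theta_k=\pi p_k$ for $k\in\{a,b,c\}$. Let $\Omega$ be the point of the upper half-plane such that the triangle with vertices $\Omega,0,1$ has angles $\theta_a,\theta_b,\theta_c$ at these vertices.

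The Gibbs measure $M_\nu$ of slope $\nu$ is the determinantal point process $\eta$ on $\Z^2$ with correlation kernel
\begin{equation}\label{eqConj}
\K_\nu^{-1}(x,n;x',n')=(-1)^{x-x'+n-n'}K_\nu(x,n;x',n'),
\end{equation}
where
\begin{equation}\label{eqKernelInfinite}
K_\nu(x,n;x',n')=\frac{1}{2\pi\I}\int_{\overline\Omega}^{\Omega}\Big(1-\frac1w\Big)^{n-n'}w^{x'-x-1}\,\D w.
\end{equation}
The path meets the real axis once, on $\R_+$ if $n\geq n'$ and on $\R_-$ if $n<n'$. This is the description of $M_\nu$ in the hypothesis of~\cite[Theorem~2.7]{CF}, and we use nothing else about it. The sign in~\eqref{eqConj} is a conjugation, so $K_\nu$ is also a correlation kernel for $M_\nu$.

A push can now start arbitrarily far below level $n$. The speed of growth is thus $v=\sum_{\ell\geq1}P_\ell$, with $P_\ell$ given by~\eqref{eqP} under $M_\nu$.

\begin{thm}[Theorem~2.7 of~\cite{CF}]\label{ThmInfinite}
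Under $M_\nu$ the series defining $v$ converges, and
\begin{equation}\label{eqSpeed}
v=-\K_\nu^{-1}(x,n;x+1,n)=\frac{\Im(\Omega)}{\pi}=\frac1\pi\,\frac{\sin\theta_b\,\sin\theta_c}{\sin\theta_a}.
\end{equation}
\end{thm}

\section{Proof of theorems}\label{SectProof}

\subsection{The telescoping identity}

In this subsection $K$ stands for either $\CK_t$ or $K_\nu$, regarded as a function on $\Z^2\times\Z^2$. We set $\widetilde K(\xi;\xi')=K(\xi;\xi')-\delta_{\xi,\xi'}$. The following relations are those underlying~\cite[Lemmas~3.1 and~3.2]{CF}.\footnote{The arXiv version of~\cite[Lemma~3.2]{CF} has one more Kronecker term, which the computation below does not produce.}

\begin{lem}\label{LemRelations}
For all $x,n,x',n'\in\Z$,
\begin{align}
\widetilde K(x,n;x',n')&=K(x,n-1;x',n')-K(x+1,n-1;x',n'),\label{eqRow}\\
\widetilde K(x,n;x',n')&=K(x,n;x',n'+1)-K(x,n;x'-1,n'+1).\label{eqCol}
\end{align}
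\end{lem}

\begin{proof}
Taking the difference on either right side multiplies the integrand of its first term by $1-1/w$ in~\eqref{eqKernelInfinite}, and by $1-w$ or $1-z$ in~\eqref{eqKernelFinite}. In each case the result is the integrand of $K(x,n;x',n')$. The paths in~\eqref{eqKernelInfinite} and the indicators in~\eqref{eqKernelFinite} also agree, unless $n=n'$. If $n=n'$, then $K(x,n;x',n')$ exceeds the right side by
\[
\frac{1}{2\pi\I}\oint_{\Gamma_0}w^{\pm(x'-x)-1}\,\D w=\delta_{x,x'},
\]
with the upper sign for $K_\nu$ and the lower sign for $\CK_t$.
\end{proof}

In the finite model we also need level $0$. For $n\geq0$ the indicator in $\CK_t(x,n;x',0)$ vanishes and the integrand has no pole at $z=1$, so
\begin{equation}\label{eqZero}
\CK_t(x,n;x',0)=0.
\end{equation}
Hence $\CK_t$ is a correlation kernel for $\eta(\cdot,\cdot,t)$ on all levels $n\geq0$.

Fix $(x,n)$. Label the sites of two neighboring vertical lines by $L_k=(x,n-k)$ and $R_k=(x+1,n-k)$, and define
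\begin{equation}
D_\ell=\det\left[K(L_i;R_j)\right]_{i,j=0}^{\ell-1}.
\end{equation}

\begin{prop}\label{PropTelescope}
For $1\leq\ell\leq n$ in the finite model, and for all $\ell\geq1$ under $M_\nu$,
\begin{equation}\label{eqTelescope}
P_\ell=D_\ell-D_{\ell+1}.
\end{equation}
\end{prop}

\begin{proof}
All matrices below have rows and columns numbered $0,\dots,\ell$. Let $E$ have a $1$ in position $(\ell,\ell)$ and zeros elsewhere. Subtracting $E$ from a matrix decreases its determinant by the leading $\ell\times\ell$ minor. So if $A$ is the matrix of $K$ on the sites $L_0,\dots,L_{\ell-1},R_\ell$, then
\[
\det(A-E)=\E\bigg[\big(\eta(R_\ell)-1\big)\prod_{k=0}^{\ell-1}\eta(L_k)\bigg]=-P_\ell.
\]

Let $\xi$ run over the row labels $L_0,\dots,L_{\ell-1},R_\ell$. Column $j<\ell$ of $A-E$ is $K(\xi;L_j)$, and column $\ell$ is $\widetilde K(\xi;R_\ell)$. For $j<\ell$ we have $\xi\neq R_j$, so~\eqref{eqCol} gives
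\[
K(\xi;L_j)+\widetilde K(\xi;R_{j+1})=K(\xi;R_j)=\widetilde K(\xi;R_j).
\]
Add column $j+1$ to column $j$, successively for $j=\ell-1,\dots,0$. The matrix becomes $[\widetilde K(\xi;R_j)]$, whose row $i<\ell$ is $K(L_i;R_j)$. Next add row $\ell-1$ to row $\ell$. By~\eqref{eqRow}, the last row becomes
\[
\widetilde K(L_{\ell-1};R_j)+\widetilde K(R_\ell;R_j)=K(L_\ell;R_j)-\delta_{j,\ell}.
\]
We have reached the matrix $[K(L_i;R_j)]_{i,j=0}^{\ell}-E$, whose determinant is $D_{\ell+1}-D_\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmFinite}}

Summing~\eqref{eqTelescope} gives $v(x,n,t)=D_1-D_{n+1}$. By~\eqref{eqZero}, the last column of the matrix defining $D_{n+1}$ is zero. Therefore $v(x,n,t)=D_1=\CK_t(x,n;x+1,n)$, which equals $j(x,n,t)$ by Appendix~\ref{AppCurrent}.\qed

\subsection{Proof of Theorem~\ref{ThmInfinite}}

Now $K=K_\nu$, and it remains to show that $D_\ell\to0$.

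\begin{lem}\label{LemDecay}
Let $s=\cos(\theta_a/2)\in(0,1)$. There is a constant $C=C(\nu)$ such that $|D_\ell|\leq\ell!\,C^\ell s^{\ell(\ell-1)}$ for all $\ell\geq1$.
\end{lem}

\begin{proof}
By~\eqref{eqKernelInfinite},
\begin{equation}\label{eqToeplitz}
K_\nu(L_i;R_j)=\frac{1}{2\pi\I}\int_{\overline\Omega}^{\Omega}\Big(1-\frac1w\Big)^{j-i}\D w.
\end{equation}
For $j\geq i$ the path crosses $\R_+$ and there is no pole at $1$. For $j<i$ it crosses $\R_-$ and there is no pole at $0$. So a single path $\gamma$, crossing the real axis in $(0,1)$, serves for all entries. Since $\arg(1-1/\Omega)=\pi-\theta_c-\theta_b=\theta_a$, we can take for $\gamma$ the circular arc or segment given by
\[
1-\frac1w=rz,\qquad r=\Big|1-\frac1\Omega\Big|,\qquad z=e^{\I\phi},\qquad \theta_a\leq\phi\leq2\pi-\theta_a.
\]
It has finite length $|\gamma|$ and meets the real axis only at $1/(1+r)$. The factors $r^{j-i}$ cancel in the determinant. Hence, by row and column additions,
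\begin{equation}\label{eqMonic}
D_\ell=\det\bigg[\frac{1}{2\pi\I}\int_\gamma\overline{z}^{\,i}z^j\,\D w\bigg]_{i,j=0}^{\ell-1}
=\det\bigg[\frac{1}{2\pi\I}\int_\gamma\overline{Q_i(z)}\,Q_j(z)\,\D w\bigg]_{i,j=0}^{\ell-1}
\end{equation}
for any monic polynomials $Q_k$ of degree $k$.

Let $T_k$ be the Chebyshev polynomials, $T_k(\cos\psi)=\cos(k\psi)$. Choose $Q_0=1$ and
\[
Q_k(e^{\I\phi})=2s^ke^{\I k\phi/2}\,T_k\big(s^{-1}\cos(\phi/2)\big),\qquad k\geq1.
\]
This is a monic polynomial of degree $k$ in $z$, because $T_k(y)$ is $2^{k-1}y^k$ plus a combination of $y^{k-2},y^{k-4},\dots$, and
\[
e^{\I k\phi/2}\big(2\cos(\phi/2)\big)^{k-2m}=z^m(1+z)^{k-2m}.
\]
On $\gamma$ we have $|\cos(\phi/2)|\leq s$, and so $|Q_k|\leq2s^k$. The $(i,j)$ entry of the last matrix in~\eqref{eqMonic} thus has modulus at most $Cs^{i+j}$, with $C=2|\gamma|/\pi$. Each of the $\ell!$ terms of its determinant is then bounded by $C^\ell s^{\ell(\ell-1)}$.
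\end{proof}

By Proposition~\ref{PropTelescope} and Lemma~\ref{LemDecay},
\[
v=\lim_{N\to\infty}(D_1-D_{N+1})=D_1=\frac{1}{2\pi\I}\int_{\overline\Omega}^{\Omega}\D w=\frac{\Im(\Omega)}{\pi}.
\]
By~\eqref{eqConj}, $D_1=-\K_\nu^{-1}(x,n;x+1,n)$. Finally, $\Im(\Omega)=|\Omega|\sin\theta_b$, and the law of sines gives $|\Omega|=\sin\theta_c/\sin\theta_a$. This proves~\eqref{eqSpeed}.\qed

\begin{rem}
The remainder of the series after $N$ terms is exactly $D_{N+1}$. In particular it is at most $\cos(\theta_a/2)^{N^2(1+o(1))}$.
\end{rem}

\begin{rem}
In the finite model the last term $P_n$ is the probability of a full stack, with no condition on an empty site. Keeping such a term when passing to the plane would not change $v$. Indeed, $\E\big[\prod_{k<\ell}\eta(L_k)\big]$ is the $\ell\times\ell$ determinant with entries~\eqref{eqToeplitz}, with $\D w$ replaced by $\D w/w$. For $j<i$ the integrand is still regular at $0$. The proof of Lemma~\ref{LemDecay} therefore applies, with $\int_\gamma|\D w/w|$ in place of $|\gamma|$, and this probability tends to zero.
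\end{rem}

\appendix

\section{The infinitesimal current}\label{AppCurrent}

We verify the formula $j(x,n,t)=\CK_t(x,n;x+1,n)$ of~\cite{BF}. Let $F(t,t')$ be the double integral term of~\eqref{eqKernelFinite} for $x'=x$ and $n'=n$. It is a smooth function of $(t,t')$. At these arguments the single integral term equals $-\Id_{t>t'}$. With $u=t+\epsilon$, Theorem~\ref{ThmBF} gives
\begin{align*}
\E\left[\eta(x,n,t)(1-\eta(x,n,u))\right]
&=F(t,t)-F(t,t)F(u,u)+F(t,u)\big(F(u,t)-1\big)\\
&=F(t,t)-F(t,u)+O(\epsilon^2),
\end{align*}
since the two products $F(t,t)F(u,u)$ and $F(t,u)F(u,t)$ agree to first order in $\epsilon$. Hence $j(x,n,t)=-\partial_{t'}F(t,t')|_{t'=t}$. Applying $-\partial_{t'}$ multiplies the integrand by $1/z$, which amounts to replacing $x'=x$ by $x'=x+1$.

\end{document}
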